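\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bydef}{:=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The length of spherical design curves: explicit bounds by continuation of quadrature nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed curve on the unit sphere $\Sp$ is a $t$-design curve if every polynomial of degree at most $t$ has the same average along the curve as over the sphere. The least length of such a curve is known to be of order $t$. We prove that for $t\ge3$ it is at least $2t+3$, and that there are simple $t$-design curves of length $(\pi+o(1))t$. The curves are obtained by continuing the nodes of a positive quadrature rule from one pole to the other, which gives an exact formula on a weighted double spiral. A Newton-like contraction then removes the weight. The lower bound combines linear programming with the Dirichlet--Mehler formula.
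\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\sigma$ be the normalized area measure on the unit sphere $\Sp\subset\R^3$, and let $\Pi_t$ be the space of restrictions to $\Sp$ of real polynomials of degree at most $t$. A closed curve $\gamma$ of length $\ell$, parameterized by arc length, is a \emph{$t$-design curve} if
\begin{equation}\label{eq:design}
\frac1\ell\int_0^\ell f(\gamma(s))\,ds=\int_{\Sp}f\,d\sigma\qquad\text{for all }f\in\Pi_t .
\end{equation}
Ehler and Gr\"ochenig \cite{EG} introduced this notion, for piecewise smooth curves with finitely many self-intersections, as a model for a sensor that moves at constant speed. We write $L(t)$ for the infimum of the lengths of such curves. This paper is about the constant in the growth of $L(t)$.

For finite point sets, \eqref{eq:design} corresponds to the spherical designs of Delsarte, Goethals and Seidel \cite{DGS}. Their least size on $\Sp$ is of order $t^2$ by the theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}. The leading constant is the subject of a conjecture of Hardin and Sloane \cite{HS}; see Yudin \cite{Yudin} for a lower bound and Xu and Xu \cite{XX} for a recent upper bound.

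For curves, it is shown in \cite{EG} that $ct\le L(t)\le Ct$. The upper bound there joins circles centered at the points of a design from \cite{BRV}. The resulting curves intersect themselves, and $C$ is not explicit. Curves of optimal order on other spaces are constructed in \cite{Lindblad,EKL}. The only explicit lower bound on $\Sp$ known to us is due to Kunis \cite{Kunis}. It applies also to weighted curves, and it states that exactness in degree $2n\ge4$ forces length at least $n/2$. Hence $L(t)\ge(\frac14-o(1))t$.

We prove the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For $t\ge3$, every closed rectifiable curve that satisfies \eqref{eq:design} has length at least $2t+3$.
\item[(b)] Let $\varepsilon>0$. For all sufficiently large $t$ and every $L\ge(\pi+\varepsilon)t$, there is a simple, piecewise smooth $t$-design curve of length $L$.
\end{enumerate}
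In particular,
\[
2\le\liminf_{t\to\infty}\frac{L(t)}{t}\le\limsup_{t\to\infty}\frac{L(t)}{t}\le\pi .
\]
\end{theorem}

The theorem locates $L(t)$ within a factor $\pi/2+o(1)$. It does not determine the sharp constant, and we do not prove that $L(t)/t$ converges.

The constant $2$ is the natural one. The circles of latitude through the nodes of the Gauss rule of degree $t$ have total length $(2+o(1))t$, and with suitable weights they integrate $\Pi_t$ exactly. The difficulty is to replace them by a connected curve. A connecting arc carries as much mass per unit length as any other arc, so it destroys exactness. We therefore move the circles themselves. As the longitude increases by $\pi$, each node travels to the position of the next one, a new node leaves the north pole, and an old node arrives at the south pole. The rule is exact at every longitude, and its nodes trace out a double spiral.

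Moving the nodes of a positive rule at a fixed degree goes back to Chebyshev, Markov and Stieltjes (see \cite{KS}), and rules based on quasi-orthogonal polynomials were studied by Shohat \cite{Shohat}. We use families with two parameters, so that the motions near the two poles can be timed independently. The passage from rules on $[-1,1]$ to the sphere is Archimedes' theorem, as used for cubature in \cite{Kuperberg}.

The paper is organized as follows. Section~\ref{sec:contraction} reduces part (b) to the construction of a weighted curve whose weight is bounded from below. Section~\ref{sec:rules} introduces the two families of rules. In Section~\ref{sec:spiral} we choose a path through these families and estimate the weight on the resulting spiral. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:results} completes the proof. The few numerical inequalities that we use can be checked by hand.

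\section{Removing a weight by a contraction argument}\label{sec:contraction}

We use Banach's fixed point theorem in the form that is customary in validated numerics (see e.g.\ \cite[Section 2]{BBLM}).

\begin{lemma}\label{lem:banach}
Let $T$ be a $C^1$ map from the closed ball $B_r(\bar\lambda)\subset\R^D$ to $\R^D$. Assume that $\|T(\bar\lambda)-\bar\lambda\|\le Y$ and that $\|DT\|\le Z$ on the ball. If $Y+Zr<r$, then $T$ has a fixed point in the ball.
\end{lemma}

Indeed, $T$ maps the ball into itself and $Z<1$. In the next statement $ds$ denotes arc length measure on $\Gamma$.

\begin{proposition}\label{prop:unweight}
Let $\Gamma\subset\Sp$ be a simple closed piecewise smooth curve on which no nonzero element of $\Pi_t$ vanishes identically. Let $\mu$ be a measure on $\Gamma$ such that
\[
\int f\,d\mu=\int f\,d\sigma\quad\text{for all }f\in\Pi_t,\qquad \mu\ge\frac{ds}{L_0}.
\]
Then for every $L>L_0$ there is a simple, piecewise smooth $t$-design curve of length $L$.
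\end{proposition}

\begin{proof}
We regard measures as elements of the dual space $\Pi_t^*$, of dimension $D$. Let $\mathcal K$ be the convex cone generated by the evaluations $\delta_y$ at the smooth points $y$ of $\Gamma$. If $f\in\Pi_t\setminus\{0\}$ is nonnegative on $\Gamma$, then
\[
L\int f\,d\sigma-\int_\Gamma f\,ds\ \ge\ \Big(\frac L{L_0}-1\Big)\int_\Gamma f\,ds\ >\ 0 .
\]
By the separation theorem, $L\sigma-ds$ lies in the interior of $\mathcal K$. Choose smooth points $y_1,\dots,y_D$ whose evaluations form a basis of $\Pi_t^*$. After subtracting a small positive multiple of $\delta_{y_1}+\dots+\delta_{y_D}$ we are still in $\mathcal K$. Therefore
\begin{equation}\label{eq:atoms}
L\sigma-ds=\sum_{i=1}^K\bar\lambda_i\delta_{y_i}\quad\text{in }\Pi_t^*,
\end{equation}
with $K\ge D$, distinct smooth points $y_i$, and all $\bar\lambda_i>0$.

We realize each atom by a short zigzag. Near $y_i$ take Fermi coordinates $(s,\eta)$ in which $y_i=(0,0)$, the curve is $\{\eta=0\}$, and the metric is $d\eta^2+J(s,\eta)^2ds^2$. For a large integer $k$, replace the arc $0\le s\le1/k$ by the graph
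\[
\eta(s)=\frac{\lambda_i}{k}\operatorname{dist}(k^2s,\mathbb Z).
\]
Here $\lambda_i=\bar\lambda_i$ for $i>D$, while $\lambda=(\lambda_1,\dots,\lambda_D)$ ranges over the ball of radius $r=\frac12\min_i\bar\lambda_i$ about $\bar\lambda=(\bar\lambda_1,\dots,\bar\lambda_D)$. For large $k$ the new curve $\Gamma_{k,\lambda}$ is simple and piecewise smooth. The integral of $f$ over the $i$-th zigzag is
\[
k\int_0^{1/k}f(s,\eta(s))\sqrt{\lambda_i^2+k^{-2}J(s,\eta(s))^2}\;ds=\lambda_if(y_i)+O(1/k),
\]
and its derivative with respect to $\lambda_i$ is $f(y_i)+O(1/k)$. The removed arc contributes $O(1/k)$ and does not depend on $\lambda$.

Let $F_k(\lambda)\in\Pi_t^*$ be the arc length measure of $\Gamma_{k,\lambda}$ minus $L\sigma$. By \eqref{eq:atoms},
\[
F_k(\lambda)=\sum_{i=1}^D(\lambda_i-\bar\lambda_i)\delta_{y_i}+O(1/k)
\]
in the $C^1$ norm on the ball. Let $A$ be the inverse of the linear map $\lambda\mapsto\sum_{i\le D}\lambda_i\delta_{y_i}$, and consider the Newton-like operator $T(\lambda)\bydef\lambda-AF_k(\lambda)$. It satisfies the bounds of Lemma~\ref{lem:banach} with $Y,Z=O(1/k)$. So for large $k$ it has a fixed point, which is a zero of $F_k$. Testing on $f=1$ shows that the corresponding curve has length $L$, and \eqref{eq:design} follows.
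\end{proof}

\section{Parameterized families of quadrature rules}\label{sec:rules}

Fix $n\ge3$. Let $P=P_n$ be the Legendre polynomial and set
\[
N\bydef\sqrt{n(n+1)},\qquad V\bydef(1-z^2)P',
\]
so that $V'=-N^2P$. For parameters $a,b\ge0$ let
\[
h(z)\bydef a\,\frac{1+z}2-b\,\frac{1-z}2,\qquad h'=\frac{a+b}2 .
\]
\emph{Rule 1} and \emph{Rule 2} are the interpolatory rules for $\int_{-1}^1dz$ whose nodes are the zeros of
\[
\omega_1\bydef V-hP\qquad\text{and}\qquad\omega_2\bydef(1-z^2)\chi,\quad\chi\bydef hP'+N^2P,
\]
respectively.

\subsection{Nodes and weights}

\begin{lemma}\label{lem:rules}
Both rules are exact in degree $2n-1$ and have nonnegative weights.
\begin{enumerate}
\item[(i)] Rule 1 has $n+1$ simple nodes in $[-1,1]$. The point $1$ is a node if and only if $a=0$, and $-1$ is a node if and only if $b=0$. The weight $w$ at a node satisfies
\begin{equation}\label{eq:w1}
2/w=N^2P^2+(1-z^2)P'^2+h'P^2 .
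\end{equation}
\item[(ii)] Rule 2 has the nodes $\pm1$ and $n$ simple nodes in $(-1,1)$. The weight at an interior node is positive and satisfies
\begin{equation}\label{eq:w2}
2/w=N^2P^2+(1-z^2)P'^2-2zPP'+h'(1-z^2)P'^2/N^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\omega_1$ has degree $n+1$. At the zeros of $P$ it equals $V$, so it alternates in sign there, and it is positive at the largest one. Moreover $\omega_1(1)=-a$ and $\omega_1(-1)=(-1)^nb$. This gives $n+1$ simple zeros in $[-1,1]$, none of which is a zero of $P$.

The polynomial $\chi$ has degree $n$. At the zeros of $P'$ it equals $N^2P$, and
\[
\chi(1)=N^2(1+a/2),\qquad\chi(-1)=(-1)^nN^2(1+b/2).
\]
This gives $n$ simple zeros in $(-1,1)$, none of which is a zero of $P'$.

Integration by parts shows that $V$ is orthogonal to all polynomials of degree at most $n-2$. So $\omega_1$ is orthogonal to those of degree at most $n-2$, and $\omega_2=hV+N^2(1-z^2)P$ to those of degree at most $n-3$. Division with remainder gives exactness in degree $2n-1$ in both cases.

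For a polynomial $f$ put
\[
f^*(z)\bydef\int_{-1}^1\frac{f(z')-f(z)}{z'-z}\,dz'.
\]
The weight at a zero of $\omega_i$ is $\omega_i^*/\omega_i'$. If $f$ is orthogonal to all polynomials of degree less than $\deg g$, then $(gf)^*=gf^*$. The classical identities $V=n(P_{n-1}-zP_n)$ and $P_n^*P_{n-1}-P_{n-1}^*P_n=2/n$ therefore give
\[
P^*V-V^*P=2 .
\]

At a zero of $\omega_1$ we have $h=V/P$. Hence
\begin{equation}\label{eq:star1}
\omega_1^*=V^*-hP^*=-2/P,\qquad \omega_1'=-N^2P-h'P-VP'/P,
\end{equation}
which proves \eqref{eq:w1}.

At a zero of $\chi$ we have $h=-N^2P/P'$. Hence
\begin{equation}\label{eq:star2}
\omega_2^*=hV^*+N^2(1-z^2)P^*=2N^2/P'.
\end{equation}
Using $(1-z^2)P''=2zP'-N^2P$ we also find
\[
P'\omega_2'=(1-z^2)(h'+N^2)P'^2-N^2P\,(2zP'-N^2P),
\]
which proves \eqref{eq:w2}. The first three terms in \eqref{eq:w2} add up to $(1-z^2)(P'^2-PP'')$. This is positive because $P$ has only simple real zeros. Finally $V^*(1)=-2$, so the weight of Rule 2 at $z=1$ is $2a/(N^2(a+2))\ge0$. By symmetry the weight at $z=-1$ is $2b/(N^2(b+2))\ge0$.
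\end{proof}

The two families fit together at the parameter values $(a,b)=(2N,0)$ and $(0,2N)$:
\begin{equation}\label{eq:junction}
\begin{aligned}
\omega_1\big|_{(2N,0)}&=(1+z)\big[(1-z)P'-NP\big], & \chi\big|_{(0,2N)}&=-N\big[(1-z)P'-NP\big],\\
\omega_1\big|_{(0,2N)}&=(1-z)\big[(1+z)P'+NP\big], & \chi\big|_{(2N,0)}&=N\big[(1+z)P'+NP\big].
\end{aligned}
\end{equation}

\subsection{The speed of a node}

Write $z=\cos\theta$ and define
\[
u\bydef P(\cos\theta),\qquad v\bydef-\frac1N\frac{du}{d\theta},\qquad y\bydef N\sin\theta,\qquad M_n\bydef u^2+v^2 .
\]
The equations for the interior nodes become
\begin{equation}\label{eq:nodes}
yv=hu\quad\text{(Rule 1)},\qquad yu=-hv\quad\text{(Rule 2)}.
\end{equation}

Now let $a$ and $b$ depend on a variable $\varphi$, and denote $\partial/\partial\varphi$ by a dot. For Rule 1 we have $\dot z=\dot hP/\omega_1'$, which equals $-\frac12w\dot hu^2$ by \eqref{eq:star1}. For Rule 2 we have $\dot z=-\dot hV/\omega_2'$, which equals $-\frac12w\dot hv^2$ by \eqref{eq:star2}. By \eqref{eq:nodes}, the square that occurs here is $M_ny^2/(y^2+h^2)$ in both cases. Together with \eqref{eq:w1} and \eqref{eq:w2}, this shows that every interior node satisfies
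\begin{equation}\label{eq:speed}
\sin\theta=\frac{wN}2\,G,\qquad\dot\theta=\frac{wN}2\,H,
\end{equation}
where
\begin{equation}\label{eq:GH}
H\bydef\frac{yM_n\,\dot h}{y^2+h^2},\qquad
G\bydef\begin{cases}yM_n+yh'u^2/N^2&\text{(Rule 1)},\\ yM_n-2zuv+yh'v^2/N^2&\text{(Rule 2)}.\end{cases}
\end{equation}

\section{A weighted double spiral}\label{sec:spiral}

We now choose the path $(a(\varphi),b(\varphi))$. It has to run through both families while $\varphi$ increases by $\pi$, and it has to keep $G^2+H^2\le1+o(1)$. Near the poles, $u$ and $v$ are close to the Bessel functions $J_0$ and $J_1$, so we begin with these.

\subsection{Bounds for Bessel functions}

Let $j_0=2.4048\ldots$ and $j_1=3.8317\ldots$ be the first positive zeros of $J_0$ and $J_1$. We also use the tabulated value $J_1(j_0)=0.5191\ldots$. Put
\[
M\bydef J_0^2+J_1^2,\qquad m(x)\bydef xM(x),\qquad\alpha(x)\bydef\frac{xJ_1(x)}{J_0(x)} .
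\]
From $J_0'=-J_1$ and $(xJ_1)'=xJ_0$ we get
\begin{equation}\label{eq:riccati}
m'=J_0^2-J_1^2,\qquad\alpha'=\frac{x^2+\alpha^2}{x}.
\end{equation}
Thus $\alpha$ increases from $0$ to $\infty$ on $[0,j_0)$, where $\alpha\ge x^2/2$. We need two polynomials,
\[
e(\zeta)\bydef1+\frac\zeta4+\frac{\zeta^2}{32},\qquad
q(\zeta)\bydef e(\zeta)^2-\zeta=1-\frac\zeta2+\frac{\zeta^2}8+\frac{\zeta^3}{64}+\frac{\zeta^4}{1024}.
\]
The polynomial $q$ is convex on $[0,\infty)$, and $q(4)=9/4$.

\begin{lemma}\label{lem:bessel}
\begin{enumerate}
\item[(i)] $M(x)^2\big(x^2+q(x^2)\big)\le1$ for $0\le x\le2$.
\item[(ii)] $m\le4/5$ for $x\ge2$.
\item[(iii)] If $x\ge j_0$ and $J_0J_1\le0$, then $(m-2J_0J_1)^2+(1.15\,m)^2\le1$.
\item[(iv)] $m\le2/\sqrt5$ and $m-2J_0J_1\le2/\sqrt5$ for all $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=x^2$. The series for the square of a Bessel function \cite[\S5.4]{Watson} gives
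\[
M=\sum_{k\ge0}\frac{(-1)^k(2k)!}{k!^3\,(k+1)!}\Big(\frac\zeta4\Big)^k .
\]
For $\zeta\le4$ the terms decrease in modulus, so
\[
M\le1-\frac\zeta4+\frac{\zeta^2}{32}-\frac{5\zeta^3}{2304}+\frac{7\zeta^4}{73728}\le e(-\zeta)-\frac{\zeta^3}{576}.
\]
We have $e(\zeta)e(-\zeta)=1+\zeta^4/1024$. Also $e(\zeta)\ge9\zeta/16$, because the difference has negative discriminant. Hence $Me(\zeta)\le1$, which is (i).

The function $W\bydef m-J_0J_1+J_0^2/(2x)$ has derivative $-J_0^2/(2x^2)\le0$. Therefore
\begin{equation}\label{eq:sonin}
m-J_0J_1\le W(j_0)=j_0J_1(j_0)^2<0.65\qquad\text{for }x\ge j_0 .
\end{equation}
We will combine this with $|J_0J_1|\le m/(2x)$.

By (i), $m(2)\le4/5$. On $[2,j_0)$ we have $\alpha\ge x$, so $m$ decreases there by \eqref{eq:riccati}. On $[j_0,j_1]$ we have $J_0J_1\le0$, so $m\le0.65$. For $x\ge j_1$ we have $m\le0.65/(1-1/7.6)<0.75$. This proves (ii).

In the situation of (iii), put $p=-J_0J_1\ge0$. By \eqref{eq:sonin} we have $m\le0.65-p$, and hence $p\le0.65/4.8<0.14$. The expression in (iii) is at most $(0.65+p)^2+1.15^2(0.65-p)^2$. This convex function of $p$ is less than $0.99$ at $p=0$ and at $p=0.14$, which proves (iii). The same argument shows that $m-2J_0J_1\le0.79$ whenever $J_0J_1<0$.

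For (iv) it remains to bound $m$ on $[0,2]$. At $\zeta=2$ the convex function $q(\zeta)-\zeta/4$ has value $9/64$ and slope $-1/32$, so it is positive on $[0,4]$. By (i), $m^2\le\zeta/(\zeta+q(\zeta))\le4/5$.
\end{proof}

\subsection{The motion near a pole}

Fix $R\bydef1000$. We define two increasing bijections $a_i:[0,\tau_i]\to[0,R]$, $i=1,2$. The first is $a_1\bydef\alpha(\xi)$, where
\[
\xi(0)=0,\qquad\dot\xi=\begin{cases}\sqrt{q(\xi^2)}&\text{if }\xi\le2,\\ 3\xi/4&\text{if }\xi\ge2.\end{cases}
\]
The second is given by
\[
a_2(0)=0,\qquad\dot a_2=1.15\,(2.4^2+a_2^2).
\]
In each case $\tau_i$ is the time at which $a_i$ reaches $R$. Both functions are $C^1$ and piecewise analytic, and they do not depend on $n$.

\begin{lemma}\label{lem:local}
We have $\tau_1+\tau_2<3.13$. Moreover, at every time and for every $x>0$,
\begin{alignat}{3}
xJ_1(x)&=a_1J_0(x)&&\quad\Longrightarrow\quad& m^2+\Big(\frac{m\,\dot a_1}{x^2+a_1^2}\Big)^2&\le1,\label{eq:loc1}\\
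xJ_0(x)&=-a_2J_1(x)&&\quad\Longrightarrow\quad& (m-2J_0J_1)^2+\Big(\frac{m\,\dot a_2}{x^2+a_2^2}\Big)^2&\le1.\label{eq:loc2}
\end{alignat}
\end{lemma}

\begin{proof}
The polynomial $q$ decreases on $[0,1]$ and increases on $[9/4,4]$. On $[1,9/4]$ it lies above its tangent at $3/2$, where $q>0.588$ and $-0.007<q'<0$. So $q>0.58$ on that interval. Evaluating $q$ at the endpoints of the remaining subintervals gives the following lower bounds for $\sqrt{q(\xi^2)}$ on $[\frac{k-1}4,\frac k4]$:
\[
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\\hline
&0.98&0.93&0.87&0.80&0.76&0.76&0.84&1.08
\end{array}
\]
One quarter of the sum of their reciprocals is less than $2.311$. Hence
\[
\tau_1<2.311+\tfrac43\log(j_0/2)<2.557,\qquad\tau_2<\frac{\pi}{2\cdot1.15\cdot2.4}<0.570 .
\]

A positive solution of $xJ_1=a_1J_0$ is either $x=\xi$ or satisfies $x\ge j_1$. By \eqref{eq:riccati},
\[
\frac{\dot a_1}{\xi^2+a_1^2}=\frac{\dot\xi}{\xi}\qquad\text{for }\xi>0.
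\]
For $x=\xi\le2$, the inequality in \eqref{eq:loc1} is Lemma~\ref{lem:bessel}(i). In all other cases $x\ge2$, and by Lemma~\ref{lem:bessel}(ii) it suffices to show that
\begin{equation}\label{eq:34}
\dot a_1\le\tfrac34(x^2+a_1^2).
\end{equation}
The inequality $q(\zeta)\le9\zeta/16$ holds at $\zeta=1.21$ and at $\zeta=4$, so by convexity it holds in between. Thus $\dot\xi/\xi\le3/4$ for $\xi\ge1.1$, and \eqref{eq:34} follows from $x\ge\xi$. If $\xi\le1.1$, then $\dot\xi\le1$. Also $a_1\le\xi$, because $J_1(\xi)\le\xi/2\le1-\xi^2/4\le J_0(\xi)$. So $\dot a_1\le2.2$, and \eqref{eq:34} follows from $x\ge j_1$.

A positive solution of $xJ_0=-a_2J_1$ has $x\ge j_0>2.4$ and $J_0J_1\le0$. Hence $\dot a_2\le1.15(x^2+a_2^2)$, and \eqref{eq:loc2} follows from Lemma~\ref{lem:bessel}(iii).
\end{proof}

\subsection{Continuation from pole to pole}

Assume that $2N>R$. For Rule $i$ we move $(a,b)$ from $(0,2N)$ to $(2N,0)$ in three stages.
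\begin{itemize}
\item \emph{Stage I.} Keep $a=0$, and let $b$ decrease from $2N$ to $R$ according to $\dot b=-b^2/2$.
\item \emph{Stage II.} Set $a=a_i(\varphi)$ and $b=a_i(\tau_i-\varphi)$, where $\varphi\in[0,\tau_i]$ is measured from the start of the stage.
\item \emph{Stage III.} Keep $b=0$, and let $a$ increase from $R$ to $2N$ according to $\dot a=a^2/2$.
\end{itemize}
We do this first for Rule 1 and then for Rule 2. By Lemma~\ref{lem:local}, the total duration is less than $3.13+8/R<\pi$. We slow the whole path down by a constant factor, so that Rule 1 occupies an interval $[0,\varphi_*]$ and Rule 2 occupies $[\varphi_*,\pi]$. Along the path, $h'\le N$, and $\dot h>0$ on $(-1,1)$.

For $\varphi\in[0,\varphi_*]$, let $\theta_0(\varphi)<\dots<\theta_n(\varphi)$ be the colatitudes of the nodes of Rule 1. For $\varphi\in[\varphi_*,\pi]$, let $\theta_0(\varphi)<\dots<\theta_{n-1}(\varphi)$ be those of the interior nodes of Rule 2. By \eqref{eq:junction} these functions are continuous at $\varphi_*$, and
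\[
\theta_0(0)=0,\qquad\theta_j(\pi)=\theta_{j+1}(0)\quad(0\le j<n),\qquad\theta_n(\varphi_*)=\pi .
\]
Hence $\Theta(\varphi+j\pi)\bydef\theta_j(\varphi)$ defines a continuous function on $[0,n\pi+\varphi_*]$. It equals $0$ on an initial interval and $\pi$ on a final interval. In between it is strictly increasing, by \eqref{eq:speed}.

Using colatitude and longitude as coordinates, let $\Gamma_n$ be the union of the two arcs
\[
\varphi\mapsto(\Theta(\varphi),\varphi)\qquad\text{and}\qquad\varphi\mapsto(\Theta(\varphi),\varphi+\pi).
\]
We define a measure on $\Gamma_n$ by
\begin{equation}\label{eq:mu}
\int f\,d\mu_n\bydef\frac1{4\pi}\int_0^\pi\sum_{\text{nodes}}w\,\big[f(\theta,\varphi)+f(\theta,\varphi+\pi)\big]\,d\varphi .
\end{equation}
The sum runs over all nodes of the rule in use at time $\varphi$. Nodes at $z=\pm1$ contribute nonnegative atoms at the poles, which belong to $\Gamma_n$.

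\begin{lemma}\label{lem:curve}
The curve $\Gamma_n$ is simple, closed and piecewise smooth. A polynomial that vanishes on $\Gamma_n$ vanishes on $\Sp$. The measure $\mu_n$ agrees with $\sigma$ on $\Pi_{2n-1}$.
\end{lemma}

\begin{proof}
Both arcs join the poles. Every other circle of latitude meets each arc once, at opposite longitudes. So $\Gamma_n$ is simple and closed.

The nodes are simple zeros, so they depend analytically on $(a,b)$. This gives piecewise smoothness away from the poles. Near $a=0$, the first node of Rule 1 is such that $1-z$ equals $a$ times a positive analytic function, because $\omega_1(1)=-a$. At the start of Stage II, $a$ is $\xi^2$ times a positive analytic function. Hence $\theta_0$ is smooth up to that time, with positive derivative. The south pole is treated in the same way.

During Stage I of Rule 1, an interior node satisfies $1/b=-P/(2(1+z)P')$, and $1/b$ is a nonconstant affine function of $\varphi$. On the corresponding arc we thus have $\varphi=\psi(z)$ for a nonconstant rational function $\psi$. A polynomial on $\Sp$ is a finite sum
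\[
\sum_ke^{ik\varphi}(1-z^2)^{|k|/2}p_k(z)
\]
with polynomials $p_k$. If it vanished on this arc without being zero, then $e^{i\psi(z)}$ would be an algebraic function. This is impossible, since $e^{i\psi}$ has an essential singularity at each pole of $\psi$ on the Riemann sphere.

Finally, let $f\in\Pi_{2n-1}$ and fix $\varphi$. In $f(\theta,\varphi)+f(\theta,\varphi+\pi)$ the odd powers of $\sin\theta$ cancel, so this is a polynomial in $z$ of degree at most $2n-1$. By Lemma~\ref{lem:rules}, the sum in \eqref{eq:mu} equals its integral over $z\in[-1,1]$. Since $d\sigma=dz\,d\varphi/(4\pi)$, the last claim follows.
\end{proof}

\subsection{The bound on the weight}

Along either arc, $\mu_n$ has density $w/(4\pi)$ with respect to $d\varphi$. By \eqref{eq:speed},
\[
\frac{ds}{d\varphi}=\sqrt{\sin^2\theta+\dot\theta^2}=\frac{wN}2\sqrt{G^2+H^2}.
\]
Consequently
\begin{equation}\label{eq:floor}
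\mu_n\ge\frac{ds}{2\pi N\Lambda_n},\qquad\Lambda_n^2\bydef\sup\,(G^2+H^2),
\end{equation}
where the supremum is taken over all times and all interior nodes.

\begin{proposition}\label{prop:Lambda}
We have $\limsup_{n\to\infty}\Lambda_n\le1$.
\end{proposition}

\begin{proof}
Slowing the path down leaves $G$ unchanged and decreases $H$. We may therefore use the speeds prescribed in Stages I--III. The reflection $z\mapsto-z$, combined with $a\leftrightarrow b$ and reversal of time, preserves the path of each rule as well as $G$ and $H$. So we may assume that $0<\theta\le\pi/2$.

We record four facts. First, the terms of $G$ that contain $h'$ are at most $yM_n/N$.

Second, in Stage I we have, with $\beta=(1-z)/2$ and $b\le2N$,
\[
\frac{\dot h}{y^2+h^2}=\frac12\cdot\frac{b^2}{4N^2(1-\beta)+b^2\beta}\le\frac12 .
\]
Stage III is symmetric. Thus
\begin{equation}\label{eq:outer}
H\le\tfrac12\,yM_n\qquad\text{in Stages I and III.}
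\end{equation}
In Stage II, on the other hand, $a$, $b$, $\dot a$ and $\dot b$ are bounded independently of $n$.

Third, by the Mehler--Heine formula \cite[Theorem 8.1.1]{Szego}, $P_n(\cos(x/N))\to J_0(x)$ locally uniformly in $x\in\mathbb C$. With $x=N\theta$, this gives $u\to J_0(x)$ and $v/x\to J_1(x)/x$ uniformly for bounded $x$.

Fourth, Legendre's equation reads $du/d\theta=-Nv$, $dv/d\theta=Nu-v\cot\theta$. It implies
\[
\frac d{d\theta}\Big(yM_n-zuv+\frac{u^2}{2y}\Big)=-\frac{u^2\cos\theta}{2N\sin^2\theta}\le0 .
\]
At $\theta=j_0/N$ the quantity in parentheses tends to $j_0J_1(j_0)^2<0.65$. So for large $n$,
\begin{equation}\label{eq:bulk}
yM_n-zuv\le0.65\qquad\text{for }j_0/N\le\theta\le\pi/2 .
\end{equation}

Now take any sequence of times and interior nodes with $n\to\infty$. After passing to a subsequence, we may assume that the rule and the stage are fixed and that $N\theta\to x\in[0,\infty]$. In Stage II we may also assume that the time within the stage converges. We must show that $\limsup(G^2+H^2)\le1$. Recall that $G>0$ and $H>0$.

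\emph{Case 1: $x=\infty$.} Then $y\to\infty$. From \eqref{eq:bulk} and $|uv|\le M_n/2$ we obtain $\limsup yM_n\le0.65$ and $uv\to0$. Hence $\limsup G\le0.65$. In Stages I and III we have \eqref{eq:outer}, and in Stage II we have $H\to0$. Thus $\limsup(G^2+H^2)\le\frac54\cdot0.65^2<1$.

\emph{Case 2: $x<\infty$, Stage I or III.} Here $yM_n\to m(x)$, and $G$ tends to $m$ for Rule 1 and to $m-2J_0J_1$ for Rule 2. By Lemma~\ref{lem:bessel}(iv) and \eqref{eq:outer}, we get $\limsup(G^2+H^2)\le\frac45+\frac15=1$.

\emph{Case 3: $0<x<\infty$, Stage II.} We have $h=a+O(\theta^2)$ and $\dot h=\dot a+O(\theta^2)$. So \eqref{eq:nodes} converges to the equation on the left of \eqref{eq:loc1} for Rule 1, and of \eqref{eq:loc2} for Rule 2. By \eqref{eq:GH}, $G^2+H^2$ converges to the corresponding expression on the right, which is at most $1$.

\emph{Case 4: $x=0$, Stage II.} Then $u\to1$ and $v/y\to\frac12$. For Rule 2, \eqref{eq:nodes} would give $h\to-2$, which contradicts $h=a+o(1)$ and $a\ge0$. For Rule 1 it gives $h=(\frac12+o(1))y^2$. Since $\theta^2=o(y^2)$, also $a=(\frac12+o(1))y^2$. Hence $\xi=(1+o(1))y$ and $\dot h=(1+o(1))y$. It follows that $G\to0$ and $H\to1$.
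\end{proof}

\section{The lower bound}\label{sec:lower}

We follow the linear programming method of \cite{DGS,Yudin}. For point sets one keeps only the diagonal terms of an energy sum. For a curve we keep the contribution of the two arcs that leave each of its points. The test function is an Abel transform of $1-\cos\kappa\eta$. Up to a constant factor, that function is the derivative of the one-dimensional extremal function of Yudin type (compare \cite{CE}).

Let $t\ge3$, and put
\[
\kappa\bydef t+\tfrac32,\qquad\rho\bydef\frac{2\pi}\kappa<\frac\pi2,\qquad
g(\eta)\bydef\begin{cases}1-\cos\kappa\eta&\text{if }0\le\eta\le\rho,\\0&\text{if }\rho\le\eta\le\pi.\end{cases}
\]
The Dirichlet--Mehler formulas \cite[\S4.8]{Szego} state that, for $0<r<\pi$,
\begin{equation}\label{eq:mehler}
P_l(\cos r)=\frac{\sqrt2}\pi\int_r^\pi\frac{\sin(l+\frac12)\eta}{\sqrt{\cos r-\cos\eta}}\,d\eta
=\frac{\sqrt2}\pi\int_0^r\frac{\cos(l+\frac12)\eta}{\sqrt{\cos\eta-\cos r}}\,d\eta .
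\end{equation}

\begin{lemma}\label{lem:test}
There is a continuous function $F(r)=\sum_{l\ge0}c_lP_l(\cos r)\ge0$ on $[0,\pi]$, with $\sum|c_l|<\infty$, such that
\[
c_l\le0\quad\text{for }l>t,\qquad c_0\le\frac{\rho^2}{2\pi},\qquad\int_0^\rho F(r)\,dr\ge\rho .
\]
\end{lemma}

\begin{proof}
Expand $g$ in the complete orthogonal system $\sin\nu\eta$ on $[0,\pi]$, where $\nu=l+\frac12$. The coefficients are
\[
c_l=\frac2\pi\int_0^\rho(1-\cos\kappa\eta)\sin\nu\eta\,d\eta=\frac2\pi\cdot\frac{\kappa^2(1-\cos\nu\rho)}{\nu(\kappa^2-\nu^2)}
\]
for $\nu\ne\kappa$, and $c_{t+1}=0$. They are $O(l^{-3})$, so the series converges uniformly. They are nonpositive for $l>t$. Since $g$ is symmetric about $\rho/2$ on $[0,\rho]$ and has integral $\rho$,
\[
c_0\le\frac1\pi\int_0^\rho\eta\,g(\eta)\,d\eta=\frac{\rho^2}{2\pi}.
\]
The first formula in \eqref{eq:mehler} gives, for $0<r<\pi$,
\[
F(r)=\frac{\sqrt2}\pi\int_r^\pi\frac{g(\eta)}{\sqrt{\cos r-\cos\eta}}\,d\eta\ge0 .
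\]
Finally, by Tonelli's theorem and the second formula in \eqref{eq:mehler} with $l=0$,
\[
\int_0^\rho F(r)\,dr=\int_0^\rho g(\eta)\,\frac{\sqrt2}\pi\int_0^\eta\frac{dr}{\sqrt{\cos r-\cos\eta}}\,d\eta\ge\int_0^\rho g(\eta)\,d\eta=\rho .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $t\ge3$ and a closed rectifiable curve $\gamma$ of length $\ell$ satisfies \eqref{eq:design}, then $\ell\ge2t+3$.
\end{proposition}

\begin{proof}
Let $r(s,s')$ be the spherical distance between $\gamma(s)$ and $\gamma(s')$, and put
\[
I_l\bydef\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell P_l(\cos r(s,s'))\,ds'\,ds .
\]
We have $I_0=1$. The addition theorem gives $I_l\ge0$ for all $l$, and \eqref{eq:design} gives $I_l=0$ for $1\le l\le t$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:energy}
\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell F(r(s,s'))\,ds'\,ds=\sum_{l\ge0}c_lI_l\le\frac{\rho^2}{2\pi}.
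\end{equation}

Fix $s$. Linear functions have mean zero along $\gamma$, so the curve is not contained in the open hemisphere centered at $\gamma(s)$. As $s'$ goes once around the curve, starting from $s$, the function $r(s,\cdot)$ therefore rises from $0$ to at least $\pi/2>\rho$ and returns to $0$. It is $1$-Lipschitz, and $F\ge0$. Hence
\[
\int_0^\ell F(r(s,s'))\,ds'\ge\int_0^\ell F(r(s,s'))\,|\partial_{s'}r|\,ds'\ge2\int_0^\rho F(r)\,dr\ge2\rho .
\]
Together with \eqref{eq:energy} this gives $2\rho/\ell\le\rho^2/(2\pi)$. Thus $\ell\ge4\pi/\rho=2t+3$.
\end{proof}

\section{Conclusion of the proof}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:lower}. For part (b), take $n=\lceil(t+1)/2\rceil$, so that $2n-1\ge t$ and $N=t/2+O(1)$. By Lemma~\ref{lem:curve} and \eqref{eq:floor}, the curve $\Gamma_n$ and the measure $\mu_n$ satisfy the hypotheses of Proposition~\ref{prop:unweight} with $L_0=2\pi N\Lambda_n$. By Proposition~\ref{prop:Lambda}, we have $L_0<(\pi+\varepsilon)t$ for all sufficiently large $t$. Proposition~\ref{prop:unweight} now provides the required curve for every $L\ge(\pi+\varepsilon)t$.
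\end{proof}

\begin{remark}
The gap between the two bounds arises near the poles. Away from them, $yM_n$ is close to $2/\pi$ by the classical asymptotics of Legendre polynomials, and this value corresponds to length $2t$. A node that leaves the pole, however, has to pass through $N\theta=3/2$, where $G\approx m(3/2)>0.85$. A better timing of the same two families therefore cannot bring the constant below $0.85\pi$. Whether $L(t)=(2+o(1))t$ remains open.
\end{remark}

\end{document}
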